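# Weyl planes, base loci and Mori chambers on blow-ups of $\mathbb P^n$ at any number of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brambilla, Dumitrescu, Postinghel and Santana Sánchez proved that Weyl planes, Weyl cycles and stable base locus subvarieties coincide on the blow-ups of $\mathbb P^n$ at general points that are Mori dream spaces. We prove this in every dimension and for any number of points, for divisors in the cone spanned by Weyl divisors. On this cone we also construct the Mori chamber decomposition and prove the Weyl expected dimension formula. For very general points, the statement about all effective divisors holds only on Mori dream spaces.

## 1. Introduction

### Notation

We work over $\mathbb C$, with $n\ge2$ and $s\ge n+1$. Let $X=X^n_s$ be the blow-up of $\mathbb P^n$ at $s$ *Cremona-general* points. This means that no $n+1$ of them lie on a hyperplane, and that this persists under all sequences of standard Cremona transformations centred at the points. Very general points are Cremona-general.

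A sequence of such transformations and renumberings gives a map $X\dashrightarrow X'$ to another blow-up. It is an isomorphism in codimension one, and we call $X'$ a *model*. We identify the prime divisors and Picard groups of all models.

Each model has its own basis $H,E_i$ of divisor classes and $h,e_i$ of curve classes. For $D=dH-\sum m_iE_i$ we have $D\cdot h=d$ and $D\cdot e_i=m_i$. The canonical class $K$, the curve class $F=(n+1)h-\sum e_i$, and the pairing
$$\langle H,H\rangle=n-1,\qquad \langle H,E_i\rangle=0,\qquad \langle E_i,E_j\rangle=-\delta_{ij}$$
are the same in all models. The changes of basis form the Weyl group, generated by the reflections in $\alpha_0=H-E_1-\dots-E_{n+1}$ and $\alpha_i=E_i-E_{i+1}$.

* A *Weyl divisor* is a prime divisor that is some $E_i$ in some model. The *Weyl cone* $\mathcal W\subset N^1(X)_{\mathbb R}$ is the convex cone they span. Its interior is $\mathcal W^\circ$.
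* A *Weyl cycle* is an irreducible component of an intersection of pairwise orthogonal Weyl divisors.
* Let $L_I$ be the strict transform of the span of the points indexed by $I$. A *Weyl $r$-plane*, $1\le r\le n-1$, is a subvariety $V$ such that some $X\dashrightarrow X'$ is an isomorphism at the generic point of $V$ and carries $V$ to an $L_I$ with $|I|=r+1$.
* A *wall class of type $r$*, $0\le r\le n-1$, is a class $c$ that equals $c_I=(|I|-1)h-\sum_{i\in I}e_i$ in some model, with $|I|=r+1$. The type $r=r(c)$ is determined by $-K\cdot c=2r-n+1$. We call $c$ *positive* if $A\cdot c>0$ for the ample class $A=(s+1)H-\sum E_i$ on $X$.
* The *Weyl chambers* are the connected components of $\mathcal W^\circ\setminus\bigcup_c c^\perp$.
* $\mathcal L$ is the set of the classes $h$ and $h-e_i$ of all models. They are nonnegative on effective divisors.

We write $\mathbb B(D)$ for the stable base locus. By a stable base locus subvariety we mean an irreducible component of some $\mathbb B(D)$.

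### Previous results

By Mukai [Mu] and Castravet–Tevelev [CT], $X$ is a Mori dream space exactly when the Weyl group is finite, and then $\operatorname{Eff}(X)=\mathcal W$. For these spaces, [BDPS, Theorem 1.1] identifies Weyl planes, Weyl cycles and stable base locus subvarieties. For the others, [BDPS] shows that Weyl planes occur in stable base loci and leaves the converse open.

Stenger–Xie [SX] computed the effective cone of $X^3_8$ and decomposed its movable cone into nef cones. Araujo–Castravet–Kaur–Martinelli [ACKM] treated $s=n+4$, using sheaves on the Gale dual surface. They showed that the part $F\ge0$ of $\overline{\operatorname{Eff}}(X)$ is $\overline{\mathcal W}$, and they decomposed the corresponding part of the movable cone into nef cones of smooth varieties.

The Weyl expected dimension formula was known for $s\le n+3$ [BDP1, LPS], for $n=3$ and $s\le8$ [DL], and for $\sum m_i\le nd$ [BDP1]. Some further cases and cones over them are listed in [BDPS, §8]. For $X^4_8$ it is [BDP2, Conjecture 1].

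I have not been able to consult the recent preprint arXiv:2612.08319 on Weyl divisors on blow-ups of products of projective spaces.

### New results

**Theorem A.** *Let $n\ge2$ and $s\ge n+1$ be arbitrary. For a subvariety $V\subset X$ the following are equivalent:*

1. *$V$ is a Weyl plane;*
2. *$V$ is a Weyl cycle;*
3. *$V$ is an irreducible component of $\mathbb B(D)$ for some integral $D\in\mathcal W$.*

**Theorem B.** *Let $n\ge2$ and $s\ge n+1$ be arbitrary.*

(a) *A prime divisor $G$ has class in $\mathcal W$ if and only if $G\cdot F>0$. Every $F$-positive extremal ray of $\overline{\operatorname{Eff}}(X)$ is spanned by a Weyl divisor.*

(b) *Every rational polyhedral cone $\Pi\subset\mathcal W$ is covered by the closures of finitely many Weyl chambers, and $\bigoplus_{D\in\Pi\cap\operatorname{Pic}X}H^0(X,D)$ is finitely generated.*

(c) *For each Weyl chamber $\mathcal C$ there is a birational contraction $f:X\dashrightarrow Y$, with $Y$ smooth and projective, such that*
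$$\mathcal C=\mathcal W\cap\Big(f^*\operatorname{Amp}(Y)+\sum_{E\ f\text{-exceptional}}\mathbb R_{>0}E\Big).$$
*Crossing a wall of type $r$ from $c>0$ to $c<0$ replaces a single $\mathbb P^r$, with normal bundle $\mathcal O(-1)^{\oplus(n-r)}$, by a $\mathbb P^{n-r-1}$.*

**Theorem C.** *For every integral $D\in\mathcal W$ and general points,*
$$h^0(X,D)=\chi(X,D)+\sum_{c\text{ positive},\ D\cdot c<0}(-1)^{r(c)+1}\binom{n-D\cdot c-r(c)-1}{n}.$$
*This covers every effective divisor on $X^4_8$. For all $n$ and $s$ it covers every Cremona-reduced class with $0\le m_i\le d$ and $\sum m_i<(n+1)d$.*

**Theorem D.** *Let the points be very general.*

(a) *If $X$ is not a Mori dream space, there is an effective $D$ with $D\cdot F=0$ such that some component of $\mathbb B(D)$ is not a Weyl plane.*

(b) *On $X^3_8$ and $X^5_9$ we have $\overline{\operatorname{Eff}}(X)=\mathcal W\cup\mathbb R_{\ge0}(-K)$. The Weyl, Mori and stable base locus chambers coincide. The cone of moving curves is generated by $F$ and $\mathcal L$.*

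Theorem A removes the Mori dream hypothesis from [BDPS, Theorem 1.1]. Theorem D(a) shows that $\mathcal W$ cannot then be replaced by the effective cone. Theorem B(a) answers [BDPS, Question 7.9(1)] for all $n$ and $s$. Theorem D(b) proves Conjectures 7.7 and 7.10 of [BDPS]; the effective cones in it were already computed in [SX] and [ACKM].

In the definition of a Weyl plane, [BDPS] also asks that the intermediate Cremona transforms be effective $r$-cycles. Proposition 7.1 shows that for very general points this gives the same subvarieties. It also shows that the sum in Theorem C is their sum over Weyl planes.

The main new tool is Lemma 2.2, which reduces questions about $\mathcal W$ to the toric variety $X^n_{n+1}$. Inverting exceptional divisors in the Cox ring is an idea of Batyrev–Popov [BP] for del Pezzo surfaces. Section 5 follows the GIT viewpoint of Hu–Keel [HK]. Specialization to an elliptic curve is modelled on Harbourne's work on surfaces [Ha].

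## 2. The descent lemma

Let $\mathcal E$ be the set of Weyl divisors. Working in a model where $W=E_1$, we see that for $W\in\mathcal E$,
$$W\cdot F=1,\qquad\langle W,W\rangle=-1,\qquad \langle W,G\rangle\ge0\ \text{ for every prime divisor }G\ne W.\tag{1}$$
In particular $W$ is determined by its class. In any model there are finitely many Weyl divisors of each degree $d$, because $0\le m_i\le d$ when $d>0$.

A *frame* is a model $X'$ together with an integer $k$, where $n+1\le k\le s$. We denote it by the set $S=\{E_{k+1},\dots,E_s\}$. Let $X'_k$ be the blow-up of the first $k$ points, so that
$$N^1(X)=N^1(X'_k)\oplus\operatorname{span}S.$$
Let $\pi_S$ be the first projection, let $F_S=(n+1)h-\sum_{i\le k}e_i$, and let $\mathcal E_S$ be the set of Weyl divisors of $X'_k$.

Every model of $X'_k$ extends to a model of $X$ with the same $E_{k+1},\dots,E_s$. Hence $\mathcal E_S\subset\mathcal E$, and $F_S$ has degree $1$ on each member of $\mathcal E_S$. If $k>n+1$, each $W\in\mathcal E_S$ gives a frame $S\cup\{W\}$ with $\mathcal E_{S\cup\{W\}}\subset\mathcal E_S$.

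A frame with $k=n+1$ is a *chart*. Put $\Gamma=\{1,\dots,n+1\}$. For a chart, $\mathcal E_S$ consists of the $E_i$ and the coordinate hyperplanes $H_i=\alpha_0+E_i$, for $i\in\Gamma$. The Cremona transformation centred at $\Gamma$ exchanges $E_i$ and $H_i$.

Put $a_i=d-m_i$. In a chart,
$$\pi_SD=d\alpha_0+\sum_{i\in\Gamma} a_iE_i,\qquad D\cdot c_I=\sum_{i\in I}a_i-d.$$
Let $P,Q\subset\Gamma$. It follows that $\pi_SD$ lies in the cone spanned by the $E_i$ with $i\notin P$ and the $H_i$ with $i\notin Q$ if and only if
$$a_i\ge0\ \ (i\in\Gamma),\qquad a_i=0\ \ (i\in P\cap Q),\qquad D\cdot c_P\le0\le D\cdot c_{\Gamma\setminus Q}.\tag{2}$$
Note that $-c_\emptyset$ and $c_\Gamma$ belong to $\mathcal L$.

Call a real class $D$ *admissible* if, for every frame $S$, either $\pi_SD=0$ or $D\cdot F_S>0$. Admissible classes form a convex cone. A prime divisor $G$ with $G\cdot F>0$ is admissible, since either $G\in S$ or $G\cdot F_S\ge G\cdot F$. So every class in $\mathcal W$ is admissible.

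Below, $\operatorname{cone}N$ means the set of finite nonnegative combinations of elements of $N$. No closure is taken.

**Lemma 2.1.** *Let $N$ be a nonempty subset of a finite-dimensional real vector space. Let $f,\ell$ be linear forms with $f=1$ and $\ell\ge0$ on $N$, such that $\{e\in N:\ell(e)\le b\}$ is finite for all $b$. If $f(z)>0$ and $z\in\mathbb Re+\operatorname{cone}N$ for every $e\in N$, then $z\in\operatorname{cone}N$.*

*Proof.* Normalize $f(z)=1$ and induct on $\dim\operatorname{span}N$. Suppose $z\notin\operatorname{cone}N$. Then there is a nonzero linear form $\gamma$ on $\operatorname{span}N$ with $\gamma\ge0$ on $N$ and $\gamma(z)\le0$.

For $\epsilon>0$, the form $\gamma+\epsilon\ell$ attains its minimum $\mu$ on $N$ at some $e_\epsilon$. The form $\gamma+\epsilon\ell-\mu f$ is nonnegative on $N$ and vanishes at $e_\epsilon$, so it is nonnegative at $z$. Thus
$$\gamma(e_\epsilon)+\epsilon\ell(e_\epsilon)\le\gamma(z)+\epsilon\ell(z).$$
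This gives $\ell(e_\epsilon)\le\ell(z)$. So a single element $e$ equals $e_\epsilon$ for arbitrarily small $\epsilon$, and $\gamma(e)=\gamma(z)=0$.

Hence $N'=N\cap\ker\gamma$ is nonempty. For $e'\in N'$, an expression of $z$ in $\mathbb Re'+\operatorname{cone}N$ can involve only elements of $N'$. By induction $z\in\operatorname{cone}N'$, a contradiction. ∎

Call $M\subset\mathcal E$ *extendable* if $M\cap\mathcal E_S\ne\emptyset$ for every frame $S\subset M$ that is not a chart. The set $\mathcal E$ is extendable.

Given a function $u:M\to\mathbb Z_{\ge0}$, put $\widetilde W=(W,u(W))\in N^1(X)_{\mathbb R}\oplus\mathbb R$. For a frame $S\subset M$, let $\Sigma_S$ be the cone spanned by $(0,1)$, the $\widetilde W$ with $W\in M\cap\mathcal E_S$, and the $\pm\widetilde W$ with $W\in S$.

**Lemma 2.2 (descent).** *Let $M$ be extendable, $D$ admissible and $t\in\mathbb R$. If $(D,t)\in\Sigma_S$ for all charts $S\subset M$, then the same holds for all frames $S\subset M$, including $S=\emptyset$.*

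*Proof.* Induct on $k$, and let $k>n+1$. Work modulo the span of the $\widetilde W$ with $W\in S$. The quotient is $N^1(X'_k)_{\mathbb R}\oplus\mathbb R$, and $(D,t)$ has image $z=(\pi_SD,t')$. By induction, $z$ lies in the image of $\Sigma_{S\cup\{W\}}$ for each $W$ in the nonempty set $M\cap\mathcal E_S$.

Suppose $\pi_SD=0$. Choose one such $W$ and write
$$z=\lambda\widetilde W+\sum\lambda_{W'}\widetilde{W'}+\tau(0,1),$$
with $W'\in\mathcal E_{S\cup\{W\}}$ and $\lambda_{W'},\tau\ge0$. Pairing with $F_{S\cup\{W\}}$ shows that all $\lambda_{W'}$ vanish. Then $\lambda=0$, so $z=\tau(0,1)$, as required.

Otherwise $D\cdot F_S>0$. Put
$$N=\{\widetilde W+(0,j):\ W\in M\cap\mathcal E_S,\ j\in\mathbb Z_{\ge0}\}.$$
For $e=\widetilde W+(0,j)$, the cone $\mathbb Re+\operatorname{cone}N$ contains $(0,1)$ and $\pm\widetilde W$. It therefore contains the image of $\Sigma_{S\cup\{W\}}$, and hence $z$. Apply Lemma 2.1 with $f=F_S$ and with $\ell$ the degree plus the last coordinate. ∎

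## 3. The Weyl cone

**Proposition 3.1.**

(a) *$D\in\mathcal W$ if and only if $D$ is admissible and nonnegative on $\mathcal L$.*

(b) *If $D\in\mathcal W$ is strictly positive on $\mathcal L$, for example if it is big, then $D\in\mathcal W^\circ$.*

(c) *Suppose $d\ge m_1\ge\dots\ge m_s\ge0$, $\ m_1+\dots+m_{n+1}\le(n-1)d$, and $D\cdot F>0$. Then $D\in\mathcal W$. If also $d>m_1$ and $m_s>0$, then $D\in\mathcal W^\circ$. In particular $A\in\mathcal W^\circ$.*

*Proof.* (a) The conditions are clearly necessary. Conversely, they give (2) with $P=Q=\emptyset$ in every chart. Lemma 2.2, with $M=\mathcal E$, $u=0$ and $t=0$, gives $\pi_SD\in\operatorname{cone}\mathcal E_S$ for all frames $S$. Take $S=\emptyset$.

(b) Let $\gamma$ be a linear form that is nonnegative on $\mathcal W$ and vanishes at $D$. Choose a frame $S\subset\ker\gamma$ with $k$ minimal. Since $0\ne\pi_SD\in\operatorname{cone}\mathcal E_S$, the form $\gamma$ vanishes on some member of $\mathcal E_S$. By minimality $S$ is a chart. By (2), $\pi_SD$ is interior to $\operatorname{cone}\mathcal E_S$, so $\gamma=0$.

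(c) We have $\langle D,\alpha_i\rangle\ge0$ for all $i$. So for every $w$ in the Weyl group, $wD-D$ is a nonnegative combination of the $\alpha_i$ [Ka, Proposition 3.12]. The linear forms $d$, $d-m_1$ and $m_s$ are nonnegative on each $\alpha_i$. Hence the coefficients of $D$ in any model satisfy
$$d'\ge d,\qquad d'-m_i'\ge d-m_1,\qquad m_i'\ge m_s.$$
In particular $D\cdot F_S\ge D\cdot F>0$ for all frames. Apply (a) and (b). ∎

**Proof of Theorem B(a).** The first claim follows from (1) and Proposition 3.1(a).

Let $N$ be the union of $\overline{\operatorname{Eff}}(X)\cap\{F\le0\}$ and the rays of the Weyl divisors. These rays accumulate only in $F^\perp$, so $N$ is closed. Since $N$ lies in a closed pointed cone, its convex hull is closed too. This hull contains every prime divisor, so it is $\overline{\operatorname{Eff}}(X)$. Thus every extremal ray lies in $N$. ∎

## 4. Base loci

Let $R=\bigoplus_{D\in\operatorname{Pic}X}H^0(X,D)$ be the Cox ring, which need not be finitely generated. It is the same for all models. The torus $T=\operatorname{Hom}(\operatorname{Pic}X,\mathbb C^*)$ acts on $\operatorname{Spec}R$. Let $x_W\in R$ be an equation of the Weyl divisor $W$.

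For a chart $S$, inverting the $x_W$ with $W\in S$ removes the conditions at the corresponding points. The Cox ring of the toric variety $X^n_{n+1}$ is a polynomial ring, so
$$R[x_W^{-1}:W\in S]=\mathbb C[x_{E_i},x_{H_i}:i\in\Gamma]\,[x_W^{\pm1}:W\in S].\tag{3}$$
Let $U_S\subset\operatorname{Spec}R$ be the corresponding smooth open set, and let $U=\bigcup_SU_S$.

The universal $T$-torsor $\widehat X\to X$ is the union of the open sets $\operatorname{Spec}R[1/\sigma]$, where $\sigma$ runs over the sections of positive multiples of any fixed ample class. Since the $E_i$ are disjoint, $\widehat X\subset U$. The same holds for every model.

For a closed point $\xi\in U$ put
$$M(\xi)=\{W\in\mathcal E:x_W(\xi)\ne0\},\qquad\omega(\xi)=\operatorname{cone}M(\xi).$$
By (1), a Weyl divisor lies in $\omega(\xi)$ only if it lies in $M(\xi)$. In a chart containing $\xi$, we write
$$P=\{i\in\Gamma:x_{E_i}(\xi)=0\},\qquad Q=\{i\in\Gamma:x_{H_i}(\xi)=0\}.$$

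**Proposition 4.1.** *A class $D\in\mathcal W$ lies in $\omega(\xi)$ if and only if it satisfies (2) in every chart containing $\xi$. For integral $D$, this holds if and only if some section of a positive multiple of $D$ is nonzero at $\xi$.*

*Proof.* If a homogeneous element of $R$ is nonzero at $\xi\in U_S$, then so is one of its monomials in (3). So its degree satisfies (2). Also, an integral class in $\omega(\xi)$ has a multiple represented by a monomial in the $x_W$ with $W\in M(\xi)$.

It remains to show that the conditions (2) imply $D\in\omega(\xi)$. This is Lemma 2.2 with $M=M(\xi)$, $u=0$ and $t=0$, once we know that $M(\xi)$ is extendable.

Let $S\subset M(\xi)$ be a frame that is not a chart. Since $M(\xi)$ contains a chart, it has more than $|S|$ elements. Choose $G\in M(\xi)\setminus S$.

We apply Lemma 2.2 with $M=\mathcal E$ and $u(W)=\operatorname{ord}_\xi x_W$. In any chart $S'$, whether or not it contains $\xi$, the element $x_G$ is a sum of Laurent monomials of degree $[G]$. One of them has order at most $\operatorname{ord}_\xi x_G=0$. Thus $(G,0)\in\Sigma_{S'}$ for all charts $S'$, and so $(G,0)\in\Sigma_S$.

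Since $G\cdot F_S>0$, some $W\in\mathcal E_S$ has positive coefficient in an expression of $(G,0)$ in $\Sigma_S$. Since $u$ vanishes on $S$, comparing last coordinates gives $u(W)=0$. So $W\in M(\xi)\cap\mathcal E_S$. ∎

Let $c$ be a wall class of type $r$, and choose a chart $S$ in which $c=c_I$ with $I\subset\Gamma$. The degree of $c$ is $1$ on $E_i$ for $i\in I$, and $-1$ on $H_j$ for $j\in\Gamma\setminus I$. It is $0$ on the other $s$ coordinates of (3). In the Cremona transform of the model, $-c$ is therefore the wall class $c_{\Gamma\setminus I}$.

Let $Z_c\subset U_S$ be the set where the coordinates of degree $-1$ vanish and those of degree $0$ do not. It is irreducible of dimension $r+s+1$. Let $O_c\subset Z_c$ be the subset where the coordinates of degree $1$ also vanish.

The set $O_c$ is a single $T$-orbit, whose stabilizer is the one-parameter subgroup $c(t)$. Since $U_S$ is open and invariant,
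$$Z_c=\{\xi\in U:\ \lim_{t\to0}c(t)\xi\in O_c\}.$$
In particular, sections of classes with $D\cdot c<0$ vanish on $Z_c$.

**Lemma 4.2.**

(a) *For $\xi\in O_c$ we have $\omega(\xi)=\mathcal W\cap c^\perp$. If $W\in\mathcal E$ and $W\cdot c=0$, then $x_W$ vanishes nowhere on $Z_c$.*

(b) *If $c$ has degree zero on all members of a chart $S'$, then $c=\pm c_P$ in that chart for some $P\subset\Gamma$. The sets $O_c$ and $Z_c$ depend only on $c$.*

(c) *If $W,W'$ are orthogonal Weyl divisors, then $(W\cdot c)(W'\cdot c)\ge0$.*

(d) *Only finitely many wall classes take both signs on a given finitely generated subcone of $\mathcal W$.*

*Proof.* (a) Take any chart containing $\xi$. The degrees of the coordinates that are nonzero at $\xi$ span the annihilator of its stabilizer, which is $c^\perp$.

If $i\in P\cap Q$, these degrees lie in $(h-e_i)^\perp$. This is impossible, since $c$ takes both signs on $\mathcal E$. So $P\cap Q=\emptyset$. If $P\cup Q\ne\Gamma$, the degrees would span $N^1(X)$. Hence $Q=\Gamma\setminus P$ and $c=\pm c_P$.

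For $D\in\mathcal W$, condition (2) now says exactly that $D\cdot c=0$. Proposition 4.1 gives the first claim. If $W\cdot c=0$, it follows that $W\in M(\xi)$. Since $x_W$ is invariant under $c(t)$, the second claim follows.

(b) By (a), $O_c\subset U_{S'}$, and we have just seen that then $c=\pm c_P$. The coordinates of $U_{S'}$ vanishing on $O_c$ are exactly those of nonzero degree. So any two charts in which $c$ has the form $c_I$ define the same $O_c$, and hence the same $Z_c$.

(c) Otherwise some $D=aW+bW'$ with $a,b>0$ lies in $c^\perp$. By (a), $D$ is a nonnegative combination of Weyl divisors lying in $c^\perp$, all different from $W$. By (1), $\langle W,D\rangle\ge0$. But $\langle W,D\rangle=-a$.

(d) It suffices to fix $W,W'\in\mathcal E$ and show that only finitely many $c$ satisfy $W\cdot c>0>W'\cdot c$. Choose a chain of Cremona transformations from a model where $W$ is exceptional to one where $W'$ is.

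In each model, the nonzero numbers $E_i\cdot c$ have a common sign by (c). Each transformation in the chain preserves the members of one chart. By (b), all but finitely many $c$ are nonzero on some member of each of these charts. For such $c$ the common sign never changes along the chain. ∎

**Proposition 4.3.** *If $\omega(\xi)$ meets $\mathcal W^\circ$, then*
$$\omega(\xi)=\{D\in\mathcal W:\ D\cdot c\ge0\text{ for every wall class }c\text{ with }\xi\in Z_c\}.$$

*Proof.* The inclusion $\subset$ is clear. Let $D\in\mathcal W\setminus\omega(\xi)$. By Proposition 4.1, $D$ violates (2) in some chart containing $\xi$.

In this chart (2) holds for some class that is strictly positive on $\mathcal L$. Hence $P\cap Q=\emptyset$ and $P,Q\ne\Gamma$. The Cremona transformation exchanges $P$ and $Q$, so we may assume that $D\cdot c_I<0$ for $I=\Gamma\setminus Q$. Then $I\ne\emptyset,\Gamma$. So $c_I$ is a wall class, and $\xi\in Z_{c_I}$. ∎

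**Proof of Theorem A.** Let $V_c\subset X$ be the closure of the image of $Z_c\cap\widehat X$, and suppose it is nonempty. Then $c$ is nonnegative on all ample classes, so $c$ is positive. A positive class has type $r\ge1$: a class of type $0$ is $-e_i$ in some model, and $A$ has nonnegative multiplicities in every model.

In a model $X'$ with $c=c_I$, the general point of $L_I$ lifts to $Z_c$. By dimension, $Z_c$ and the preimage of $L_I$ have the same generic point. This point lies in $\widehat X\cap\widehat{X'}$, so $V_c$ is a Weyl $r$-plane.

Every $\xi\in\widehat X$ has $A\in\omega(\xi)$, so Proposition 4.3 applies to it.

(3)⇒(1). By Propositions 4.1 and 4.3,
$$\mathbb B(D)=\bigcup_{c\text{ positive},\ D\cdot c<0}V_c.\tag{4}$$
The union is finite by Lemma 4.2(d).

(2)⇒(1). Let $W_1,\dots,W_l$ be pairwise orthogonal. Let $\xi\in\widehat X$ lie over a point $x\in\bigcap W_i$. Since $W_1\notin\omega(\xi)$, there is $c$ with $\xi\in Z_c$ and $W_1\cdot c<0$.

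For each $i$ we have $W_i\cdot c\le0$ by Lemma 4.2(c), and $W_i\cdot c\ne0$ by Lemma 4.2(a). Hence $x\in V_c\subset\bigcap W_i$. Only finitely many $c$ occur, so $\bigcap W_i$ is a finite union of Weyl planes.

(1)⇒(2),(3). In a model with $I\subset\Gamma$, the variety $L_I$ is a component of the intersection of the pairwise orthogonal divisors $H_j$, $j\in\Gamma\setminus I$. It is also the stable base locus of $H-\sum_{i\in I}E_i\in\mathcal W$. Being a component of either locus is preserved by a change of model that is an isomorphism at the generic point of $L_I$. ∎

## 5. Mori chambers

We prove Theorem B(b) and (c). By Lemma 4.2(d), the walls are locally finite in $\mathcal W^\circ$. Any polyhedral $\Pi\subset\mathcal W$ lies in a full-dimensional cone spanned by finitely many Weyl divisors. The same lemma then gives the covering claim in (b).

For a chamber $\mathcal C$, put
$$\widehat Y=\{\xi\in U:\omega(\xi)\cap\mathcal C\ne\emptyset\}.$$
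By Proposition 4.3,
$$\overline{\mathcal C}\cap\mathcal W\subset\omega(\xi)\qquad\text{for all }\xi\in\widehat Y.\tag{5}$$

**Step 1: the quotient.** Fix an integral $D\in\mathcal C$, and let $\xi\in\widehat Y\cap U_S$. The class $D$ is interior to $\omega(\xi)$. So there is a monomial $\sigma$ in the $x_W$, $W\in M(\xi)$, whose degree is a positive multiple of $D$ and which is divisible by every coordinate of $U_S$ that is nonzero at $\xi$. Then $\operatorname{Spec}R[1/\sigma]\subset U_S\cap\widehat Y$.

The cone (2) has nonempty interior, so $P\cap Q=\emptyset$ and $P\cup Q\ne\Gamma$. Hence the degrees of those coordinates generate $\operatorname{Pic}X$, and
$$\operatorname{Spec}R[1/\sigma]\cong T\times\operatorname{Spec}R[1/\sigma]_0.$$
Thus $\widehat Y$ is a $T$-torsor over a smooth open subscheme $Y$ of $\operatorname{Proj}\bigoplus_lR_{lD}$. In particular $Y$ is integral and separated. Each class $D'\in\operatorname{Pic}X$ defines a line bundle $D'_Y$ on $Y$.

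The torus acts freely on $\widehat X$, so $\widehat X$ contains no $O_c$. By Proposition 4.1 and Lemma 4.2(a), $A$ lies on no wall, and its chamber has $Y=X$.

**Step 2: crossing a wall.** Let $D_0\in\mathcal W^\circ$ be integral and lie on exactly one wall $c^\perp$, with $c$ of type $r$. Let $Y_\pm$ correspond to the adjacent chambers on which $\pm c>0$.

The open set $\widehat Y_0=\{\xi:D_0\in\omega(\xi)\}$ contains $Z_c$ and $Z_{-c}$ by Lemma 4.2(a). Proposition 4.3 gives
$$\widehat Y_+=\widehat Y_0\setminus Z_{-c},\qquad\widehat Y_-=\widehat Y_0\setminus Z_c.$$

Take a chart with $c=c_I$, and use $T$ to set the coordinates of degree $0$ equal to $1$. What remains is $\mathbb C^*$ acting on $\mathbb C^{r+1}\times\mathbb C^{n-r}$ with weights $(1,-1)$. The sets $Z_c$ and $Z_{-c}$ become the two factors.

So $Y_+$ contains a $\mathbb P^r$ with normal bundle $\mathcal O(-1)^{\oplus(n-r)}$, on which $D'_{Y_+}$ has degree $D'\cdot c$. Similarly $Y_-$ contains a $\mathbb P^{n-r-1}$. The blow-ups of $Y_+$ and $Y_-$ along these subvarieties are isomorphic. In particular, if $Y_+$ is a complete variety, so is $Y_-$.

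A general segment from the chamber of $A$ to $\mathcal C$ crosses finitely many walls, one at a time. At each crossing $c$ is positive, so $r\ge1$ and no divisor is extracted. Hence $Y$ is complete, $f:X\dashrightarrow Y$ is a birational contraction, and $D'_Y=f_*D'$. The affine cover in Step 1 shows that $D_Y$ is ample for integral $D\in\mathcal C$.

**Step 3: sections.** Let $D\in\overline{\mathcal C}\cap\mathcal W$ be integral. By (5), $R_{lD}$ generates $lD_Y$ for some $l>0$. So $D_Y$ is semiample.

For general $G\in|lD|$, the divisor $f_*G$ contains the centre of no $f$-exceptional divisor. So $G-f^*f_*G$ is effective and exceptional. It follows that
$$D=f^*D_Y+(\text{effective exceptional}),\qquad H^0(X,D)=H^0(Y,D_Y).\tag{6}$$
The multisection ring of finitely many semiample line bundles is finitely generated [HK, Lemma 2.8]. Applying this on each of the finitely many rational cells of $\Pi$ proves (b).

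**Step 4: the chamber.** Let $\Omega=f^*\operatorname{Amp}(Y)+\sum\mathbb R_{>0}E$. This is an open convex cone of big classes. By (6) we have $\mathcal C\subset\overline\Omega$, so $\mathcal C\subset\Omega$. By Proposition 3.1(b), $\Omega\cap\mathcal W$ is open.

Let $D\in\Omega\cap\mathcal W$ be integral, and let $0\ne\sigma\in R_{lD}$ with $l>0$. Then $\sigma$ vanishes on every $f$-exceptional divisor. So its nonvanishing locus in $X$ is isomorphic in codimension one to its nonvanishing locus in $Y$, which is affine. Therefore $\operatorname{Spec}R[1/\sigma]\subset\widehat Y$.

Since $T$ acts freely on $\widehat Y$, the section $\sigma$ vanishes on every $O_c$. By Lemma 4.2(a), $D$ lies on no wall. The walls are rational, so $\Omega\cap\mathcal W$ meets none of them, and it equals $\mathcal C$. ∎

## 6. Specialization to an elliptic curve

**Lemma 6.1.** *Let the points be very general on an elliptic normal curve $C\subset\mathbb P^n$. Then restriction $\rho:\operatorname{Pic}X\to\operatorname{Pic}C$ to the strict transform is injective, the points are Cremona-general, and $C$ lies in no Weyl divisor.*

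*Proof.* Injectivity excludes only countably many proper closed subsets of $C^s$. It implies that no $n+1$ of the points lie on a hyperplane.

The curve $C$ has class $F$. So each $H_i$ meets it in one point, and these points are distinct by injectivity. The Cremona transformation is an isomorphism away from $\bigcup_{i\ne j}H_i\cap H_j$, hence near $C$.

The image of $C$ has class $F$ and meets each new exceptional divisor once, transversally. So it is again the strict transform of an elliptic normal curve through all the points, and $\rho$ is unchanged. By induction this holds in every model. ∎

**Lemma 6.2.** *For every $n\ge2$ there are an elliptic normal curve $C\subset\mathbb P^n$ and a hypersurface $\Delta_0$ of degree $n+1$ such that $\operatorname{mult}_C\Delta_0\ge n-1$ and $(\mathbb P^n,\Delta_0)$ is log canonical.*

*Proof.* We use matrices as in Gross–Popescu [GP]. Write $n=2\nu-1$ or $n=2\nu-2$. For $0<q<1$ put
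$$\vartheta_a(z)=\sum_{l\equiv a\ (2\nu)}q^{l^2}z^l,\qquad\eta_a(z)=\sum_{l\equiv a\ (\nu)}q^{2l^2}z^l.$$
The $\vartheta_a$, $a\in\mathbb Z/2\nu$, embed $\mathbb C^*/q^{4\nu\mathbb Z}$ as an elliptic normal curve $C_q\subset\mathbb P^{2\nu-1}$. Multiplying the series gives
$$\eta_a(zw)\,\eta_b(z/w)=\vartheta_{a+b}(z)\vartheta_{a-b}(w)+\vartheta_{a+b+\nu}(z)\vartheta_{a-b+\nu}(w).$$
So the matrix
$$(x_{a+b}\,y_{a-b}+x_{a+b+\nu}\,y_{a-b+\nu})_{0\le a,b<\nu}$$
has rank at most one for $x,y\in C_q$. For fixed $y\in C_q$, its determinant is a form of degree $\nu$ in $x$ with multiplicity at least $\nu-1$ along $C_q$.

As $q\to0$, the points $z=1,\ q^{-2},\ q^{-1}$ tend respectively to
$$(1:0:\dots:0),\qquad(0:1:0:\dots:0),\qquad(1:1:0:\dots:0).$$
Let $f_0,f_1$ be the determinants obtained by taking $y$ to be the first two points. After scaling, they tend to $x_0x_2\cdots x_{2\nu-2}$ and $x_1x_3\cdots x_{2\nu-1}$.

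If $n=2\nu-1$, take $C=C_q$ and $\Delta_0=\{f_0f_1=0\}$.

If $n=2\nu-2$, let $p$ be the third point, and let $\partial$ be the derivative in the direction $p$. Since $\operatorname{mult}_pf_i\ge\nu-1$, we have $\partial^2f_i=0$. So $g=f_0\partial f_1-f_1\partial f_0$ satisfies $\partial g=0$. It defines a cone with vertex $p$, of degree $n+1$ and with multiplicity at least $2\nu-3=n-1$ along $C_q$. Project from $p$ to the hyperplane $x_0=0$ to obtain $C$ and $\Delta_0$. On this hyperplane $g$ tends to $\pm x_1\cdots x_{2\nu-1}$.

In both cases $\Delta_0$ tends to the union of the coordinate hyperplanes. Log canonicity is an open condition, so any small $q$ works. ∎

**Proof of Theorem C.** The cone $\mathcal W$ and the right-hand side of the formula are defined numerically. We first prove the formula for very general points on the curve of Lemma 6.2.

*Choice of a chamber.* Take a model in which the degree of $D$ is minimal and $m_1\ge\dots\ge m_s$. Then $m_1+\dots+m_{n+1}\le(n-1)d$. Let $k\ge n+1$ be minimal with $m_j\le0$ for all $j>k$. Let $S$ be the corresponding frame, and put
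$$D_\epsilon=D+\epsilon\Big(-K+n\sum_{j>k}E_j\Big).$$

For small rational $\epsilon>0$, the class $\pi_SD_\epsilon=\pi_SD-\epsilon K_{X'_k}$ is interior to $\operatorname{cone}\mathcal E_S$. If $k=n+1$, this holds because $-K_{X'_k}$ is the sum of the members of $\mathcal E_S$. If $k>n+1$, it follows from admissibility and Proposition 3.1(c) on $X'_k$.

The coefficient of each $E_j$, $j>k$, in $D_\epsilon$ is positive. Hence $D_\epsilon\in\mathcal W^\circ$, and these $E_j$ are fixed components of its multiples.

By Lemma 4.2(d), after decreasing $\epsilon$, both $D$ and $D_\epsilon$ lie in the closure of one chamber. Let $f:X\dashrightarrow Y$ be its contraction. By Step 3 of Section 5, $f$ contracts the $E_j$ with $j>k$. So $f_*D_\epsilon=D_Y-\epsilon K_Y$, and this class is nef and big.

*Vanishing.* The crepant pull-back $\Delta$ of $\Delta_0$ to $X$ is effective, and $K_X+\Delta\sim0$. So $(Y,f_*\Delta)$ has the same discrepancies as $(\mathbb P^n,\Delta_0)$ and is log canonical. Since $Y$ is smooth, $(Y,(1-\epsilon)f_*\Delta)$ is klt. Moreover
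$$D_Y-\big(K_Y+(1-\epsilon)f_*\Delta\big)\sim_{\mathbb Q}D_Y-\epsilon K_Y.$$
Kawamata–Viehweg vanishing gives $H^i(Y,D_Y)=0$ for $i>0$. By (6), $h^0(X,D)=\chi(Y,D_Y)$.

*Euler characteristic.* The walls crossed between $X$ and $Y$ are given by positive classes $c$ with $\kappa=-D\cdot c\ge0$. They include all positive classes with $\kappa>0$.

At one crossing, let $\widetilde Y$ be the common blow-up. Its exceptional divisor is $\Theta=\mathbb P^r\times\mathbb P^{n-r-1}$, with $\mathcal O_\Theta(\Theta)=\mathcal O(-1,-1)$. On $\widetilde Y$ we have $D_{Y_-}=D_{Y_+}-\kappa\Theta$. Subtracting $\Theta$ one copy at a time gives
$$\begin{aligned}\chi(D_{Y_+})-\chi(D_{Y_-})&=\sum_{j=0}^{\kappa-1}\chi\big(\Theta,\mathcal O(j-\kappa,j)\big)\\&=(-1)^r\sum_{j=0}^{\kappa-1}\binom{\kappa-j-1}{r}\binom{j+n-r-1}{n-r-1}\\&=(-1)^r\binom{n+\kappa-r-1}{n}.\end{aligned}$$
Summing over the crossings proves the formula for the special points.

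*Deformation.* Let the points vary in a small ball in $(\mathbb P^n)^s$ around the special configuration. After shrinking the ball, each crossing extends to the family, for the following reasons.

The normal bundle $\mathcal N=\mathcal O(-1)^{\oplus(n-r)}$ has $H^1(\mathcal N)=0$, so $\mathbb P^r$ deforms with the ambient manifold [Ko]. Both $\mathbb P^r$ and $\mathcal N$ are rigid. We may therefore blow up this family of subvarieties and contract the exceptional divisor in the other direction [FN].

The line bundle $D_{Y_+}-\kappa\Theta$ descends under the contraction. On each fibre $h^0$ is unchanged, because $H^0(\Theta,\mathcal O(j-\kappa,j))=0$ for $j<\kappa$.

We obtain a smooth proper family of complex manifolds $Y_b$ with $h^0(X_b,D)=h^0(Y_b,D_{Y_b})$. By semicontinuity the higher cohomology vanishes near the centre, and $\chi$ is constant. So the formula holds on a nonempty classical open set of configurations, hence for general points.

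The last claims of the theorem follow from $\operatorname{Eff}(X^4_8)=\mathcal W$ and Proposition 3.1(c). ∎

**Proof of Theorem D(a).** By the classification of Mori dream spaces, there is $(n_0,s_0)\in\{(2,9),(3,8),(5,9)\}$ with $v=n-n_0\ge0$ and $v+s_0\le s$. Projection from the first $v$ points sends the next $s_0$ points to a configuration in $\mathbb P^{n_0}$. Let $X_0$ be its blow-up, and put
$$D=(n_0+1)(H-E_1-\dots-E_v)-(n_0-1)\sum_{i=v+1}^{v+s_0}E_i.$$
Then $D\cdot F=0$, and the members of $|lD|$ are the cones over those of $|-lK_{X_0}|$. Counting conditions shows that $-K_{X_0}$ is effective for $n_0=2$, and that $-\frac12K_{X_0}$ is effective for $n_0=3,5$. So $D$ is effective.

Through $s_0$ general points of $\mathbb P^{n_0}$ there passes an elliptic normal curve $C_0$; see [Do] for $n_0=5$. So the irreducible variety of pairs (configuration in $\mathbb P^n$, such a curve $C_0$) dominates the space of configurations. Let $J$ be the cone over $C_0$. Consider the following countably many open conditions on pairs:

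* for each $l>0$, the degree zero bundle $lK_{X_0}|_{C_0}$ is nontrivial;
* for each Weyl class of positive degree, no hypersurface of that class contains $J$.

All of them hold when the points are as in Lemma 6.1 and $C_0$ is the projection of $C$. Indeed, then $-K_{X_0}|_{C_0}=\rho(D)$ and $C\subset J$. Hence they hold for a very general configuration and a suitable $C_0$.

The first condition puts the strict transform of $J$ in $\mathbb B(D)$. By the second, a component of $\mathbb B(D)$ containing it lies in no Weyl divisor. By Theorem A, that component is not a Weyl plane. ∎

## 7. Very general points and the conjectures of [BDPS]

We use the following result of Dumitrescu–Postinghel [DP, Proposition 4.2]. For general points and a nonempty linear system $|D|$, the multiplicity of $L_I$ in the base locus is exactly $\max(0,-D\cdot c_I)$. The preceding sections do not depend on it.

**Proposition 7.1.** *Let the points be very general.*

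(a) *The map $c\mapsto V_c$ is a bijection from positive wall classes to Weyl planes. For integral $D\in\mathcal W$, we have $V_c\subset\mathbb B(D)$ if and only if $D\cdot c<0$.*

(b) *Every Weyl plane can be carried to some $L_I$ by a chain of standard Cremona transformations, each of which is an isomorphism at the generic point of the current transform.*

*Proof.* (a) Every Weyl plane is some $V_c$, by definition. Let $c$ be positive and let $\xi\in Z_c$ be very general. Applying [DP] in a model where $c=c_I$ gives
$$M(\xi)=\{W\in\mathcal E:W\cdot c\ge0\}.\tag{7}$$
A class $D\in\mathcal W$ with $D\cdot c\ge0$ is the sum of a class in $\mathcal W\cap c^\perp$ and a nonnegative combination of Weyl divisors positive on $c$. By Lemma 4.2(a), it follows that $\omega(\xi)=\mathcal W\cap\{c\ge0\}$.

This cone contains $A$, so $\xi\in\widehat X$ and $V_c\ne\emptyset$. Proposition 4.1 gives the claim about $\mathbb B(D)$. That claim also shows that $V_c$ determines $c$.

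(b) For divisors there is nothing to prove, so let $r\le n-2$. Choose a chain from $X$ to a model in which $-c=c_{I'}$ with $|I'|=n-r\ge2$. There $c$ is negative on ample classes. So some step fails to be an isomorphism at the generic point of the transform $V$ of $V_c$.

At the first such step, $V$ lies in some $H_i$, and hence in no $E_j$ with $j\notin\Gamma$. By (7), $H_i\cdot c<0\le E_j\cdot c$. Lemma 4.2(c) gives $E_j\cdot c=0$ for all $j\notin\Gamma$. So $c=\pm c_P$ by Lemma 4.2(b). In this model $c$ is positive on ample classes and has type at most $n-2$, so $c=c_P$ and $V=L_P$. ∎

Thus, for very general points, our Weyl planes are those of [BDPS]. Our walls are those of their Definition 7.6, and the formula in Theorem C is that of their Definition 8.1.

**Proof of Theorem D(b).** Let $D$ be nonnegative on $\mathcal L$. We show that $D$ is admissible or a nonnegative multiple of $\delta=-K/2$.

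For a chart, the admissibility condition follows from (2). If $n+2\le k<s$, the Weyl group of $X'_k$ is finite. The orbit of $h$ spans $N_1(X'_k)$. Its sum is invariant, hence a positive multiple of $F_S$. So $\pi_SD=0$ or $D\cdot F_S>0$.

For $k=s$ the Weyl group is affine, with null root $\delta$, and $\langle D,\delta\rangle=\frac{n-1}2D\cdot F$. By [Ka, §6.5] it has a subgroup of finite index consisting of the translations
$$t_\beta(D)=D+\langle D,\delta\rangle\beta-\Big(\langle D,\beta\rangle+\tfrac12\langle\beta,\beta\rangle\langle D,\delta\rangle\Big)\delta,\qquad\beta\in\sum\mathbb Z\alpha_i.$$
All $t_\beta(D)$ have nonnegative degree. Taking $\beta=a\alpha_i$ with $a\to\pm\infty$ gives $D\cdot F\ge0$. If $D\cdot F=0$, it gives $\langle D,\alpha_i\rangle=0$ for all $i$, so $D\in\mathbb R_{\ge0}\delta$.

By Proposition 3.1(a), the dual cone of $\mathcal L$ is $\mathcal W\cup\mathbb R_{\ge0}\delta$. This cone contains $\overline{\operatorname{Eff}}(X)$ and consists of effective classes, so it equals $\overline{\operatorname{Eff}}(X)$.

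In particular $\mathcal W^\circ$ is the big cone. By Theorem B(c), the Weyl chambers are exactly the Mori chambers. The stable base locus is constant on each chamber by (4), and it distinguishes different chambers by Proposition 7.1(a).

Finally, by [BDPP] the closed cone of moving curves is dual to $\overline{\operatorname{Eff}}(X)$. So it is the closure of $\operatorname{cone}\mathcal L$. Identify curves with divisors by the pairing. The set $\mathcal L$ is a finite union of translation orbits of classes that are positive on $\delta$. By the formula for $t_\beta$, its rays accumulate exactly at the ray of $F$. So the closure of $\operatorname{cone}\mathcal L$ is generated by $\mathcal L$ and $F$. ∎

## References

* [ACKM] C. Araujo, A.-M. Castravet, I. Kaur, D. Martinelli, *Blowups, Gale duality, and moduli spaces*, arXiv:2605.27152.
* [BDP1] M. C. Brambilla, O. Dumitrescu, E. Postinghel, *On a notion of speciality of linear systems in $\mathbb P^n$*, Trans. Amer. Math. Soc. 367 (2015).
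* [BDP2] M. C. Brambilla, O. Dumitrescu, E. Postinghel, *Weyl cycles on the blow-up of $\mathbb P^4$ at eight points*, arXiv:2103.08556.
* [BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).
* [BDPS] M. C. Brambilla, O. Dumitrescu, E. Postinghel, L. J. Santana Sánchez, *Birational geometry of blowups via Weyl chamber decompositions and actions on curves*, arXiv:2410.18008.
* [BP] V. Batyrev, O. Popov, *The Cox ring of a del Pezzo surface*, Progr. Math. 226 (2004).
* [CT] A.-M. Castravet, J. Tevelev, *Hilbert's 14th problem and Cox rings*, Compos. Math. 142 (2006).
* [DL] C. De Volder, A. Laface, *On linear systems of $\mathbb P^3$ through multiple points*, J. Algebra 310 (2007).
* [Do] I. Dolgachev, *On certain families of elliptic curves in projective space*, Ann. Mat. Pura Appl. 183 (2004).
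* [DP] O. Dumitrescu, E. Postinghel, *Vanishing theorems for linearly obstructed divisors*, J. Algebra 477 (2017), arXiv:1403.6852.
* [FN] A. Fujiki, S. Nakano, *Supplement to "On the inverse of monoidal transformation"*, Publ. RIMS 7 (1971/72).
* [GP] M. Gross, S. Popescu, *Equations of $(1,d)$-polarized abelian surfaces*, Math. Ann. 310 (1998).
* [Ha] B. Harbourne, *Complete linear systems on rational surfaces*, Trans. Amer. Math. Soc. 289 (1985).
* [HK] Y. Hu, S. Keel, *Mori dream spaces and GIT*, Michigan Math. J. 48 (2000).
* [Ka] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
* [Ko] K. Kodaira, *On stability of compact submanifolds of complex manifolds*, Amer. J. Math. 85 (1963).
* [LPS] A. Laface, E. Postinghel, L. J. Santana Sánchez, *On linear systems with multiple points on a rational normal curve*, arXiv:2205.04184.
* [Mu] S. Mukai, *Counterexample to Hilbert's fourteenth problem for the 3-dimensional additive group*, RIMS preprint 1343 (2001).
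* [SX] I. Stenger, Z. Xie, *Cones of divisors on $\mathbb P^3$ blown up at eight very general points*, arXiv:2303.12005.
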